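\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Wri}{\mathrm{Wri}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\rk}{\mathrm{r}}

\title{Floer rank versus volume for hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\beg\begin{document}

\begin{abstract}
We show that a hyperbolic knot of volume $v$ and crossing number $c$ has knot Floer rank at most $\exp(Cv\log(3+c/v))$, where $C$ is universal. An expression of the same form bounds the number of hyperbolic knots of volume at most $v$ and crossing number at most $c$. Both bounds are sharp apart from the value of $C$. Consequently, almost every hyperbolic knot with $c$ crossings has volume comparable to $c$, and two conjectures of Ivshina hold. The proofs combine Heegaard diagrams drawn on the thick part with a lower bound for the crossing number in terms of short geodesics.
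\end{abstract}

\maketitle

\section{Introduction}

Knot tables suggest a close relation between the size of the algebraic invariants of a knot and the volume of its complement. Dunfield \cite{Dun} observed that, for alternating knots, the logarithm of the determinant is nearly a linear function of the volume. For such knots, both quantities can be estimated from a diagram \cite{Lac04,Sto}. These estimates do not extend to arbitrary diagrams. In this paper, we compare the two sides for all hyperbolic knots, using Heegaard diagrams constructed from the hyperbolic metric.

For a hyperbolic knot $K\subset S^3$, denote by $\Cr(K)$ the crossing number, by $\Vol(K)$ the volume of the complement, and by $\rk(K)$ the total rank of the knot Floer homology $\widehat{\mathrm{HFK}}(K)$ \cite{OS,Ras}, over any field. The graded Euler characteristic is the Alexander polynomial, so $\det(K)\leq\rk(K)$.

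On the basis of knots with $12$ to $17$ crossings, Ivshina \cite{Ivs} conjectured that there is a constant $a>0$ such that the proportion of hyperbolic knots with $c$ crossings satisfying
\begin{equation}\label{conj1}
\log\rk(K)<a\cdot\Vol(K)
\end{equation}
tends to $1$ as $c\to\infty$. Her second conjecture is the same statement for
\begin{equation}\label{conj2}
\log\det(K)<a\cdot\Vol(K)+b,
\end{equation}
with constants $a$ and $b$. Neither inequality can hold for every knot, because twisting increases the determinant at bounded volume.

Our first theorem determines the correction needed for every knot. The second shows that knots of small volume are scarce.

\begin{theorem}\label{main_rank}
There is a universal constant $C$ such that every hyperbolic knot $K$ satisfies
$$\log\rk(K)\leq C\cdot\Vol(K)\cdot\log\left(3+\frac{\Cr(K)}{\Vol(K)}\right).$$
\end{theorem}

\begin{theorem}\label{main_count}
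There is a universal constant $C$ such that, for all $v,c\geq1$, the number of hyperbolic knots with $\Vol(K)\leq v$ and $\Cr(K)\leq c$ is at most
$$\exp\left(C\cdot v\cdot\log(3+c/v)\right).$$
\end{theorem}

\begin{corollary}\label{main_generic}
There are constants $\varepsilon,a>0$ with the following property. Among the hyperbolic knots of crossing number $c$, all but a proportion $O(2^{-c/2})$ satisfy
$$\Vol(K)\geq\varepsilon c\qquad\text{and}\qquad\log\det(K)\leq\log\rk(K)<a\cdot\Vol(K).$$
In particular, the conjectures (\ref{conj1}) and (\ref{conj2}) are true.
\end{corollary}

Both theorems are sharp apart from the constant, as we show in Section \ref{Sec-example}. We make no attempt to compute the constants.

Theorem \ref{main_rank} can be read as a lower bound for volume with no hypothesis on the diagram. For instance, if the determinant is exponentially large in the crossing number, then the volume is linear in the crossing number. Linear growth of the expected volume was proved for random alternating link diagrams by Obeidin \cite{Obe}. Corollary \ref{main_generic} concerns the uniform distribution on hyperbolic knot types.

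Our starting point is Liu's work on entropy versus volume \cite{Liu}. For a closed hyperbolic $3$--manifold, Liu builds a Heegaard diagram with linearly many short curves in terms of the volume, and one long curve for each Margulis tube. The Floer rank is bounded by the product of the intersection numbers of these curves. A tube therefore costs only the logarithm of the circumference of its meridian disk, which Liu calls its \emph{wrist}.

We use the wrists to pass between Floer homology and knot diagrams. Let $V_1,\dots,V_s$ be the tubes around the short geodesics of $S^3\setminus K$, as specified in Section \ref{Sec-thick}, and let $\Wri(V_j)$ denote their wrists.

\begin{theorem}\label{rank_vs_wrist}
There is a universal constant $C$ such that every hyperbolic knot $K$ satisfies
$$\log\rk(K)\leq C\cdot\Vol(K)+\sum_{j=1}^s\log\Wri(V_j).$$
\end{theorem}

\begin{theorem}\label{wrist_vs_cr}
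There is a universal constant $C$ such that every hyperbolic knot $K$ satisfies
$$\sum_{j=1}^s\Wri(V_j)^{1/3}\leq C\cdot\Cr(K).$$
In particular, the systole of $S^3\setminus K$ is at least $\mathrm{const}\cdot\Cr(K)^{-6}$.
\end{theorem}

Theorem \ref{rank_vs_wrist} adapts Liu's construction to knots. Theorem \ref{wrist_vs_cr} is the main new estimate. The systole bounds obtained from group presentations, such as White's for closed manifolds \cite{Whi}, are exponentially small. Even a triangulation cannot give a polynomial bound, since Dehn filling along the $n$--th Fibonacci slope takes only $O(n)$ tetrahedra. We do not claim that the exponents in Theorem \ref{wrist_vs_cr} are optimal.

\subsection*{Methods}
A knot with $c$ crossings has an exterior made of $O(c)$ tetrahedra. We straighten these in the hyperbolic metric and study them in three ways.

\subsubsection*{Longitudes}
A diagram provides a $2$--complex of area $O(c)$ in $S^3$ which can be built up through simply connected subcomplexes. Consider the first stage at which it meets the boundary of a tube in an essential cycle. This cycle must be a multiple of the meridian or of the Seifert longitude of the tube. So one of these two slopes is short, which excludes Fibonacci behavior.

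\subsubsection*{Twisting}
If the longitude is short, the meridian can still be long because of twisting. We bound the twisting with Cheeger--Gromov $\rho$--invariants. The idea comes from Cha \cite{Cha}, who used his linear bound for these invariants to estimate the complexity of the lens spaces $L(n,1)$. Twists of opposite signs could cancel. To prevent this, we prescribe the order of each core geodesic in a quotient group.

\subsubsection*{Counting}
A knot is determined by a triangulation of its thick part and a slope on each boundary torus. Theorem \ref{wrist_vs_cr} bounds the number of slopes. Triangulations are a priori too numerous. However, the planar separators of the diagram induce separators of the thick part, and graphs with small separators are few; compare \cite{DN}.

\subsection*{Organization}
Section \ref{Sec-thick} constructs a triangulation of the thick part, and Section \ref{Sec-rank} proves Theorem \ref{rank_vs_wrist}. Section \ref{Sec-diagram} constructs a second triangulation from a knot diagram. Sections \ref{Sec-longitude} and \ref{Sec-twist} prove Theorem \ref{wrist_vs_cr}. Theorem \ref{main_rank} follows in Section \ref{Sec-all}. Theorem \ref{main_count} and Corollary \ref{main_generic} are proved in Section \ref{Sec-count}. Section \ref{Sec-example} contains the examples.

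\section{Tubes and the thick part}\label{Sec-thick}

Throughout, $K$ is a hyperbolic knot, $X=S^3\setminus K$, $v=\Vol(K)$ and $c=\Cr(K)$, unless stated otherwise. The letter $C$ denotes a universal constant which may change from line to line, and $x\lesssim y$ means $x\leq Cy$. It is well known that $1\lesssim v\lesssim c$.

\subsection{Tubes}
The number $0.1$ is a Margulis number \cite{Mey}. Thus the points of $X$ lying on essential loops shorter than $0.1$ form disjoint tubes and a cusp. By \cite{BM}, there is a universal $\ell_0>0$ such that the tube around a geodesic shorter than $\ell_0$ has radius at least $10$.

Let $\gamma_1,\dots,\gamma_s$ be the primitive closed geodesics shorter than $\ell_0$. Let $V_j$ be the closed tube obtained from the Margulis tube of $\gamma_j$ by decreasing its radius by $3$. Obtain $V_0$ from the cusp in the same way. Let $\tau$ denote the signed distance from $\partial V_j$, positive outside $V_j$. We write $T_j=\partial V_j$ and $T_j^t$ for the parallel torus $\{\tau=t\}$, and we call $\{|\tau|\leq1\}$ the \emph{shell} of $V_j$. The shells are disjoint, and radial projection between parallel tori in a shell is $C$--bilipschitz.

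For an isometry $g$ of $\mathbb H^3$, the function $\log\sinh(d(x,gx)/2)$ is $1$--Lipschitz. Hence the injectivity radius has a universal positive lower bound outside the regions $\{\tau<-2\}$.

Each $T_j$ is a flat torus. Denote its area by $A_j$, and denote by $|x|$ the Euclidean length of a class $x\in H_1(T_j;\Z)$. The volume of the shell is comparable to $A_j$, so
\begin{equation}\label{basic}
|x|\gtrsim1\ \ (x\neq0),\qquad A_j\gtrsim1,\qquad s\lesssim\sum_{j=0}^sA_j\lesssim v.
\end{equation}
For $j\geq1$, let $\mu_j$ and $\lambda_j$ be the meridian and the Seifert longitude of the knot $\gamma_j\subset S^3$, oriented so that $\mu_j\cdot\lambda_j=1$. Put
$$w_j=\Wri(V_j)=|\mu_j|,\qquad l_j=|\lambda_j|.$$
Note that $w_j\geq2\pi\sinh7$. Let $\mu_0$ be the meridian of $K$. The $2\pi$--theorem \cite{BH} gives $w_0:=|\mu_0|\leq2\pi$.

\subsection{Straightening}
A map from a triangulated complex to $X$ can be straightened, replacing each simplex by a geodesic simplex with the same lifted vertices. By convexity, a subcomplex which maps into a tube or a horocusp stays there during the homotopy. Geodesic triangles have area at most $\pi$, and geodesic tetrahedra have volume at most $2$.

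For a straightened $2$--complex and almost every $t$, the preimage of $T_j^t$ is a finite graph. We measure its length in $X$, with multiplicity. By the coarea formula, the integral of this length over $|t|\leq1$ is at most the area of the part of the complex mapping into the shell.

\subsection{Triangulating the thick part}
The next lemma is a version of the J{\o}rgensen--Thurston theorem; compare \cite{KR} and \cite[Section 7]{Liu}. We include a proof because we need to control slopes.

\begin{lemma}\label{thick}
For any sufficiently small universal $\eta>0$, there is a submanifold $E\subset X$, radially isotopic to $X\setminus\mathrm{int}(V_0\cup\dots\cup V_s)$ within $\{|\tau|\leq\eta\}$, with a simplicial triangulation such that:
\begin{enumerate}
\item There are at most $Cv$ tetrahedra, each of diameter at most $3\eta$. Any ball of radius $100\eta$ meets at most $C$ of them.
\item Every slope $x$ on $T_j$ is represented on $\partial E$ by an edge loop of length at most $C|x|$. It is also represented by a simple closed curve which is transverse to the barycentric subdivision of $\partial E$ and crosses its edges at most $C|x|$ times.
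\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta<0.01$, with $100\eta$ below the lower bound for the injectivity radius, and set $\delta=\eta/10$. Let $P_+$ be a maximal $\delta$--separated subset of the complement of the regions $\{\tau<\eta\}$. Let $P_-$ be a maximal $\delta$--separated subset of the tori $T_j^{-\eta}$. Write $d_\pm$ for the distance to $P_\pm$, and define $E=\{d_+\leq d_-\}$.

On $\{|\tau|\leq\eta\}$ we have
$$\eta\mp\tau\leq d_\pm\leq\eta\mp\tau+\delta.$$
Also $d_+<d_-$ beyond $T_j^{\eta}$, and $d_+>d_-$ inside $T_j^{-\eta}$. So $d_+=d_-$ is possible only where $|\tau|\leq\delta/2$.

Suppose $|\tau(x)|\leq\delta$. A shortest segment from $x$ to $P_\pm$ has length $d\in[\eta-\delta,\eta+2\delta]$, and $\pm\tau$ increases along it by at least $d-\delta$. The Hessian of $\tau$ has norm at most $2$. Hence the initial derivative of $\pm\tau$ along the segment is at least $1-\delta/d-d>0$. By the first variation formula, $d_--d_+$ is strictly increasing in the radial direction at $x$. Thus every radial segment meets $\{d_+=d_-\}$ exactly once, which gives the isotopy.

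The set $E$ is the union of the Voronoi cells of the points of $P_+$, taken with respect to $P_+\cup P_-$. These are embedded convex polyhedra of diameter at most $3\eta$. Their centers are $\delta$--separated, so there are at most $Cv$ cells, each with at most $C$ faces. Barycentric subdivision gives (1).

For (2), cut a Euclidean geodesic representing $x$ into at most $C|x|$ arcs of length at most $\delta$, and project radially to $\partial E$. In the universal cover of the torus, each projected arc meets at most $C$ triangles. This gives the edge loop. Since valences are bounded, the loop can be perturbed to be transverse to the barycentric subdivision, with at most $C|x|$ crossings. Smooth its self-intersections in the oriented way. The result is an embedded multicurve in the primitive class $x$, and any essential component of it has slope $x$.
\end{proof}

We fix $\eta$ and $E$ from now on.

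\begin{lemma}\label{filling_size}
The Dehn filling of $E$ along slopes $x_1,\dots,x_s$ on $T_1,\dots,T_s$ has a simplicial triangulation with at most $C(v+\sum_j|x_j|)$ tetrahedra.
\end{lemma}

\begin{proof}
Subdivide the triangles of $\partial E$ along the simple closed curves from Lemma \ref{thick}. Attach a disk along each curve, and complete each solid torus with a $3$--cell. Cone every $2$--cell, and then every $3$--cell, from an interior point. Two barycentric subdivisions make the result simplicial.
\end{proof}

\section{Floer rank versus wrists}\label{Sec-rank}

In this section we prove Theorem \ref{rank_vs_wrist}, following the construction of \cite[Section 7]{Liu}.

View $S^3$ as the filling of $E$ along $\mu_0,\dots,\mu_s$. Let $U_\beta$ be a regular neighborhood of the $1$--skeleton of $E$, and let $U_\alpha$ be the closure of its complement. The $\beta$--curves bound the disks of $U_\beta$ dual to the edges outside a spanning tree.

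Represent each $\mu_j$ by the simple closed curve of Lemma \ref{thick}. Push it radially away from the centers of the boundary triangles, onto $\partial U_\beta$. It then bounds a meridian disk $D_j$ in $U_\alpha$. It meets the $\beta$--curves at most $Cw_j$ times, once for each crossing with the dual of a non-tree edge.

The disks $D_0,\dots,D_s$ and the triangles of $E$ cut $U_\alpha$ into balls. Discard the disks dual to a spanning tree of the adjacency graph of these balls. The remaining disks cut $U_\alpha$ into one ball, and their boundaries are the $\alpha$--curves. Each $D_j$ is retained, because it corresponds to a loop in the graph. Every other $\alpha$--curve bounds a triangle, so it meets the $\beta$--curves at most three times.

The knot $K$ is the core of $U_\alpha$ dual to $D_0$. Place two base points next to each other on opposite sides of $\partial D_0$, away from the $\beta$--curves. This gives a doubly pointed Heegaard diagram for $(S^3,K)$.

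A generator of the knot Floer complex selects one intersection point on each $\alpha$--curve. Therefore
$$\rk(K)\leq3^{Cv}\prod_{j=0}^s(Cw_j).$$
Since $s\lesssim v$ and $w_0\leq2\pi$, Theorem \ref{rank_vs_wrist} follows.\qed

\section{Triangulations from knot diagrams}\label{Sec-diagram}

Fix a diagram of $K$ on $S^2$ with $c$ crossings, and regard $S^3$ as the suspension of $S^2$. The dual graph of the diagram divides $S^2$ into $c$ quadrilaterals, one for each crossing. Suspending them divides the compact exterior $\bar X$ of $K$ into $c$ copies of a fixed \emph{block}. The block is the suspension of a square, with neighborhoods of two crossing arcs removed. It has four \emph{walls}, each a bigon with one hole, and walls are glued according to the edges of the diagram.

Triangulate the block once and for all, using the same triangulation on every wall, symmetric under the exchange of the two sides of the bigon. After two barycentric subdivisions, we obtain a simplicial triangulation of $\bar X$ with at most $C$ tetrahedra per block.

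Identify $\bar X$ with the complement in $X$ of the interior of the horocusp $V_0'=V_0\cap\{\tau\leq-2\}$. Straightening the inclusion gives a map
$$f\colon(\bar X,\partial\bar X)\to(X,V_0'),$$
which has degree one over $X\setminus V_0'$.

Let $Y$ be the union of the $2$--skeleton $\bar X^{(2)}$ with the cone on the $1$--skeleton $\bar X^{(1)}$.

\begin{lemma}\label{cone}
The restriction of $f$ to $\bar X^{(2)}$ extends to a map $g\colon Y\to S^3$ which consists of at most $Cc$ geodesic triangles in $X$, together with disks mapping into $V_0'\cup K$.
\end{lemma}

\begin{proof}
Join every vertex of $\bar X$ to the north pole by a path. For a vertex on a side of a wall, follow that side. For any other vertex, use a path from a fixed finite list, inside its wall if it lies in one, and otherwise inside its block. Each edge then determines a based loop which lies in one block and belongs to a fixed finite list of loops there. The fundamental group of the block is normally generated by meridians of $K$. So each of these loops is a product of at most $C$ conjugates of meridians and their inverses.

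Send the cone point to the north pole, and the cone edges to the straightened paths. The boundary of each cone triangle now bounds a singular disk with at most $C$ holes in $X$, whose holes map to meridians in $V_0'$. Triangulate it with at most $C$ triangles, with one vertex on each hole, and straighten. Finally, cap the holes inside the solid torus $V_0'\cup K$.
\end{proof}

\section{Longitudes versus crossing number}\label{Sec-longitude}

This section establishes the first half of the estimate for the wrists.

\begin{proposition}\label{longitude}
$\displaystyle\sum_{j=1}^s\min(w_j,l_j)\lesssim c$.
\end{proposition}

Fix $j\geq1$ and a generic $t\in[-1,1]$. Write $T=T_j^t$, and let $V$ be the tube bounded by $T$. Let $G=g^{-1}(T)$, a finite graph in $Y$.

\begin{lemma}\label{essential}
The homomorphism $g_*\colon H_1(G;\Z)\to H_1(T;\Z)$ is nonzero.
\end{lemma}

\begin{proof}
The closed oriented surface $F=f^{-1}(T)\subset\bar X$ maps to $T$ with degree one. Choose $\alpha,\beta\in H^1(T;\Z)$ with $\beta(\mu_j)=0$ and $\alpha\cup\beta\neq0$. Then $f^*\alpha\cup f^*\beta\neq0$.

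Suppose $g_*=0$. Then $f^*\alpha$ vanishes on $G_0=F\cap\bar X^{(2)}$, so it lifts to $H^1(F,G_0)$. The graph $G_0$ cuts $F$ into pieces $F_\sigma$, one for each tetrahedron $\sigma$. A loop in $F_\sigma$ is null-homotopic in $X$, and hence in $V$, so it maps to a multiple of $\mu_j$. Thus $f^*\beta$ vanishes on every $F_\sigma$. The product of the lift of $f^*\alpha$ with $f^*\beta$ is therefore zero in
$$H^2(F,G_0)=\bigoplus_\sigma H^2(F_\sigma,\partial F_\sigma).$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{first_cycle}
Some embedded cycle in $G$ maps to a nonzero multiple of $\mu_j$ or of $\lambda_j$.
\end{lemma}

\begin{proof}
The complex $Y$ is built from the cone point in three stages. First add the cone edges. Then add the cone triangles, each attached along two sides. Finally add the triangles of $\bar X^{(2)}$, each attached along its whole boundary.

Subdivide $Y$ so that $G$ is a subcomplex. A triangulated disk collapses onto any arc in its boundary. After one open triangle is removed, it collapses onto its whole boundary. We thus obtain a filtration
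$$\{\mathrm{point}\}=Y_0\subset Y_1\subset\dots\subset Y_n=Y,$$
where each step is an elementary expansion or adds a triangle whose boundary is already present. Every $Y_i$ is simply connected, and every step adds at most one edge.

Put $G_i=G\cap Y_i$. By Lemma \ref{essential}, there is a first $i$ for which the image $I$ of $H_1(G_i)$ in $H_1(T)$ is nonzero. As only one edge has been added, $I$ is infinite cyclic, generated by the image of an embedded cycle $z$ through that edge.

Write $Y_i=Y'\cup Y''$, where $Y'$ is the preimage of $V$ and $Y''$ is the preimage of $S^3\setminus\mathrm{int}\,V$. Then $Y'\cap Y''=G_i$. Since $H_1(Y_i)=0$, the Mayer--Vietoris map
$$H_1(G_i)\to H_1(Y')\oplus H_1(Y'')$$
is onto. So $z=z'+z''$, where $z'$ vanishes in $H_1(Y')$ and $z''$ vanishes in $H_1(Y'')$. It follows that $g_*z'\in\Z\mu_j$ and $g_*z''\in\Z\lambda_j$. Both classes lie in the cyclic group $I$, so one of them is zero. Hence $g_*z$ is a multiple of $\mu_j$ or of $\lambda_j$.
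\end{proof}

By Lemma \ref{first_cycle}, the graph $g^{-1}(T_j^t)$ has length at least $\min(w_j,l_j)/C$ for almost every $t\in[-1,1]$. Integrate over $t$ and sum over the disjoint shells. By Lemma \ref{cone}, the result is at most $Cc$. This proves Proposition \ref{longitude}.\qed

\section{Wrists versus crossing number}\label{Sec-twist}

Here we bound the twisting of $\mu_j$ along $\lambda_j$ and prove Theorem \ref{wrist_vs_cr}.

\subsection{Prescribing the orders of the cores}
The following Dehn filling lemma is of a familiar kind; compare \cite{FM}. Its proof is the area argument from the $6$--theorem of Agol and Lackenby \cite{Ago,Lac00}.

\begin{lemma}\label{orders}
Let $n_1,\dots,n_s$ be positive integers. Suppose that, for each $j$, no class in $H_1(T_j;\Z)$ of length less than $10$ represents a nonzero multiple of $n_j[\gamma_j]$ in $H_1(V_j;\Z)$. Then in the group
$$\Gamma(n_1,\dots,n_s)=\pi_1(X)/\langle\!\langle\gamma_1^{n_1},\dots,\gamma_s^{n_s}\rangle\!\rangle,$$
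each $\gamma_j$ has order exactly $n_j$, and $\pi_1(V_0)$ injects.
\end{lemma}

\begin{proof}
Let $N_j\leq\pi_1(V_j)$ be generated by $\gamma_j^{n_j}$, and put $N_0=0$. If the lemma fails, there is a map to $X$ of a planar surface with boundary components $b_0,\dots,b_n$ of the following kind. The curve $b_0$ maps into some $V_j$ and represents an element outside $N_j$. Every other $b_i$ maps into some $V_j$ and represents a nontrivial element of $N_j$. Take $n$ minimal. Since each $V_j$ is $\pi_1$--injective, $n\geq1$.

No arc joining two distinct boundary components is homotopic, relative to its endpoints, into $\bigcup V_j$. Otherwise we could cut along the arc to merge the two components, cap the new component with a disk if it is trivial, and so decrease $n$.

Triangulate the surface with one vertex on each boundary component and no other vertices. There are $3n-1$ triangles. After straightening, the area is less than $3\pi n$, and the boundary still maps into $\bigcup V_j$.

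Take a generic $t\in(0,1)$ and an index $i\geq1$, with $b_i$ mapping into $V_j$. Consider the component containing $b_i$ of the preimage of the tube bounded by $T_j^t$. By the preceding paragraphs, it contains no other boundary component. Its frontier therefore represents a nontrivial element of $N_j$. Radial projection to $T_j$ does not increase length, so the frontier has length at least $10$. These frontiers are disjoint for distinct $i$. The coarea formula gives area at least $10n>3\pi n$, a contradiction.
\end{proof}

\begin{lemma}\label{primes}
For each $j\geq1$, there is a prime $k_j\lesssim\log w_j$ such that $n_j=k_j$ and $n_j=2k_j$ both satisfy the hypothesis of Lemma \ref{orders}. Moreover, there is a slope $\xi_j$ on $T_j$ with $k_j\mid\xi_j\cdot\mu_j$ and $|\xi_j|\lesssim A_j+k_j$.
\end{lemma}

\begin{proof}
We omit the index $j$. A class $x\in H_1(T;\Z)$ represents $\pm(x\cdot\mu)[\gamma]$ in $H_1(V;\Z)$. By (\ref{basic}), at most $C$ classes have length less than $10$. Each satisfies $|x\cdot\mu|\leq10w/A\lesssim w$. The product of the nonzero values of $|x\cdot\mu|$ is thus at most $(Cw)^C$. By Chebyshev's estimate, some prime $k\lesssim\log w$ does not divide this product.

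The lattice $\Lambda=\{x:k\mid x\cdot\mu\}$ has index $k$ and covolume $kA$. A shortest nonzero vector $e_1\in\Lambda$ has $|e_1|\leq2\sqrt{kA}\leq k+A$. If $e_1$ is primitive in $H_1(T;\Z)$, take $\xi=e_1$.

Otherwise, since $k$ is prime, $e_1$ is $k$ times a primitive class, so $|e_1|\gtrsim k$. Complete it to a basis $e_1,e_2$ of $\Lambda$ with
$$|e_2|\leq kA/|e_1|+|e_1|\lesssim A+k.$$
The vector $e_2$ is primitive in $H_1(T;\Z)$. If not, it would also be divisible by $k$, and $\Lambda$ would have index at least $k^2$. Take $\xi=e_2$.
\end{proof}

\subsection{Cheeger--Gromov invariants}
A closed oriented $3$--manifold $M$ with a homomorphism $\phi\colon\pi_1(M)\to\Gamma$ to a countable group has an $L^2$ $\rho$--invariant $\rho(M,\phi)\in\mathbb R$ \cite{CG}. It depends only on the kernel of $\phi$, and it changes sign with the orientation. We use three further facts; see \cite{Cha} and \cite[Section 5]{COT}.

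\begin{enumerate}
\item[(R1)] If $W$ is a compact oriented $4$--manifold with a homomorphism $\pi_1(W)\to\Gamma$, then the sum of the $\rho$--invariants of its boundary components is the difference between its $L^2$--signature and its signature. In particular, suppose that $W$ is obtained from a product $M\times[0,1]$, possibly disconnected, by attaching $1$--handles and $h$ $2$--handles. Then this sum is at most $2h$ in absolute value.
\item[(R2)] (Cha \cite{Cha}.) If $M$ has a simplicial triangulation with $n$ tetrahedra, then $|\rho(M,\phi)|\leq363090\,n$ for every $\phi$.
\item[(R3)] For a suitable orientation of $L(m,1)$, and for $\phi$ with image of order $k$,
$$\rho(L(m,1),\phi)=\frac m3\left(1-\frac1{k^2}\right)-1+\frac1k.$$
\end{enumerate}

For (R3), recall that the round $L(m,1)$ has $\eta$--invariant $(m-1)(m-2)/3m$, up to sign \cite{APS}. The $\rho$--invariant is obtained by subtracting $1/k$ times the corresponding value for the cover $L(m/k,1)$.

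\subsection{The twisting estimate}
For each $j\geq1$, write
$$\mu_j=\nu_j+m_j\lambda_j,\qquad m_j\in2k_j\Z,$$
with $|\nu_j|$ as small as possible. The class $\nu_j$ is primitive. The component of $\mu_j$ orthogonal to $\lambda_j$ has length $A_j/l_j$, so
\begin{equation}\label{nu}
|\nu_j|\leq A_j/l_j+k_jl_j\lesssim A_j+k_jl_j.
\end{equation}

\begin{lemma}\label{twisting}
There is a universal constant $C_1$ with the following property. If the integers $m_j$, for $j\in J\subset\{1,\dots,s\}$, are all positive or all negative, then
$$\sum_{j\in J}\frac{|m_j|}{k_j^2}\leq C_1\left(c+\sum_{j=1}^sk_j+\sum_{j\in J}k_jl_j\right).$$
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma(k_1,\dots,k_s)$. Define $\Gamma'$ in the same way, but with $2k_j$ in place of $k_j$ for $j\in J$. By Lemma \ref{orders}, the cusp group injects in both, so both embed in $\Pi=\Gamma'*_{\pi_1(V_0)}\Gamma$.

Let $D$ be the double of $\bar X$. Define $\phi\colon\pi_1(D)\to\Pi$ by mapping the first half to $\Gamma'$ and the second half to $\Gamma$. By Section \ref{Sec-diagram} and (R2),
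$$|\rho(D,\phi)|\lesssim c.$$

Put $\mu_j'=\nu_j$ for $j\in J$, and $\mu_j'=\xi_j$ otherwise. These slopes are killed by $\phi$ in both halves. Let $D'$ be obtained from $D$ by replacing each $V_j$, $j\geq1$, with a solid torus $V_j'$ of meridian $\mu_j'$, and doing the same to its mirror image. Lemma \ref{filling_size}, Lemma \ref{primes}, (\ref{nu}) and (R2) show that every $\rho$--invariant of $D'$ has absolute value at most
$$C\left(v+\sum_{j=1}^sk_j+\sum_{j\in J}k_jl_j\right).$$

Let $L_j=(-V_j)\cup_{T_j}V_j'$. Take the product of $[0,1]$ with the disjoint union of $D$, all the $L_j$, and all the $-L_j$. On the top boundary, join each tube of $D$ to its copy in $L_j$ or $-L_j$ by attaching $S^1\times D^2\times[0,1]$. Each attachment consists of one $1$--handle and one $2$--handle, and the new top boundary is $D'$. Since $\phi$ kills the slopes $\mu_j'$, it extends over this cobordism.

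The image of $\pi_1(L_j)$ in $\Pi$ is generated by $\gamma_j$, and likewise for the mirror copy. For $j\notin J$, both images have order $k_j$, so the two $\rho$--invariants cancel.

For $j\in J$, the slopes $\mu_j$ and $\mu_j-m_j\lambda_j$ show that $L_j$ is $L(|m_j|,1)$, with orientation determined by the sign of $m_j$. The image has order $2k_j$ in the first half and $k_j$ in the second. By (R3), the two invariants add up to
$$\pm\left(\frac{|m_j|}{4k_j^2}-\frac1{2k_j}\right),$$
with the same sign for all $j\in J$. Now (R1) gives
$$\sum_{j\in J}\left(\frac{|m_j|}{4k_j^2}-\frac1{2k_j}\right)\leq|\rho(D,\phi)|+|\rho(D',\phi)|+4s.$$
The lemma follows because $s\lesssim v\lesssim c$.
\end{proof}

We can now prove Theorem \ref{wrist_vs_cr}. Let
$$J_\pm=\{j:\pm m_j\geq2C_1k_j^3l_j\}.$$
Put $x_j=|m_j|/k_j^2$ for $j\in J_+\cup J_-$, and $x_j=0$ otherwise. When Lemma \ref{twisting} is applied to $J_+$ or $J_-$, the last term on the right is at most half of the left-hand side. Therefore
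$$\sum_jx_j\lesssim c+\sum_jk_j,\qquad\text{and}\qquad|m_j|\leq k_j^2x_j+2C_1k_j^3l_j\ \text{ for all }j.$$
Set $y_j=1+A_j+x_j+\min(w_j,l_j)$. By (\ref{basic}) and Proposition \ref{longitude},
\begin{equation}\label{ysum}
\sum_jy_j\lesssim c+\sum_jk_j.
\end{equation}

If $w_j\leq l_j$, then $w_j\leq y_j$. Otherwise $l_j\leq y_j$, and (\ref{nu}) gives
$$w_j\leq|\nu_j|+|m_j|\,l_j\lesssim k_j^3y_j^2.$$
Since $k_j\lesssim\log w_j\lesssim w_j^{1/9}$, both cases yield $w_j^{1/3}\lesssim y_j$. Substituting in (\ref{ysum}),
$$\sum_jw_j^{1/3}\leq Cc+C\sum_jw_j^{1/9}.$$
There is a universal $C'$ with $Cw^{1/9}\leq\frac12w^{1/3}+C'$ for all $w\geq0$. As $s\lesssim c$, we conclude that $\sum_jw_j^{1/3}\lesssim c$.

Finally, if $V_j$ has radius $r$ and core length $\ell$, then $w_j=2\pi\sinh r$ and $A_j=2\pi\ell\sinh r\cosh r$. Hence $\ell\gtrsim w_j^{-2}\gtrsim c^{-6}$. All other closed geodesics have length at least $\ell_0$. Theorem \ref{wrist_vs_cr} is proved.\qed

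\section{Floer rank versus volume: All knots}\label{Sec-all}

Write
$$\Phi(v,c)=v\log(3+c/v).$$
This function is increasing in each positive variable. It satisfies $\Phi(v,c)\geq v$, and $\Phi(av,c)\leq a\,\Phi(v,c)$ for $a\geq1$.

\begin{lemma}\label{logwrist}
$\displaystyle\sum_{j=1}^s\log w_j\lesssim\Phi(v,c)$.
\end{lemma}

\begin{proof}
We may assume $s\geq1$. By the concavity of the logarithm and Theorem \ref{wrist_vs_cr},
$$\sum_{j=1}^s\log w_j\leq3s\log\left(\frac1s\sum_{j=1}^sw_j^{1/3}\right)\leq3s\log\frac{Cc}s\lesssim\Phi(s,c).$$
Now use $s\lesssim v$.
\end{proof}

Theorem \ref{main_rank} is the combination of Theorem \ref{rank_vs_wrist} and Lemma \ref{logwrist}.\qed

\section{Floer rank versus volume: Generic knots}\label{Sec-count}

In this section we prove Theorem \ref{main_count} and Corollary \ref{main_generic}. Let $\mathcal G$ be the dual graph of the triangulation of $E$. Its vertices are the tetrahedra, and its edges are the interior triangles.

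\begin{lemma}\label{separator}
For every $R\geq1$, one can delete at most $Cc/\sqrt R$ edges of $\mathcal G$ so that every remaining component has at most $CR$ vertices.
\end{lemma}

\begin{proof}
The knot diagram is a planar graph of valence four. By the Lipton--Tarjan theorem \cite{LT}, its crossings can be partitioned into sets $P$ of size at most $R$, with at most $Cc/\sqrt R$ edges joining different sets.

Let $z_P$ be the sum of the oriented tetrahedra in the blocks of $P$. Let $u_P\colon X\to\Z$ be the multiplicity function of the straightened chain $f(z_P)$, defined almost everywhere. On $X\setminus V_0'$ we have
\begin{equation}\label{multiplicity}
\sum_Pu_P=1,\qquad\int|u_P|\lesssim R,\qquad\sum_P\mathrm{Var}(u_P)\lesssim c/\sqrt R,
\end{equation}
where $\mathrm{Var}$ denotes total variation. The first formula holds because $f$ has degree one. The second follows from the volume bound for geodesic tetrahedra. For the third, $\mathrm{Var}(u_P)$ is at most the area of the straightened walls separating $P$ from the other sets.

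For each tetrahedron $\Delta$ of $E$, let $B_\Delta$ be a ball of radius $30\eta$ centered in $\Delta$. These balls are embedded, miss $V_0'$, and have bounded overlap. If $\Delta$ and $\Delta'$ are adjacent, then $B_\Delta\cap B_{\Delta'}$ has volume greater than $3\theta$, for a universal $\theta>0$.

Let $a_P(\Delta)\in\Z$ be a median of $u_P$ on $B_\Delta$. Since $u_P$ has integer values, the Poincar\'e inequality gives
$$\Vol\{x\in B_\Delta:u_P(x)\neq a_P(\Delta)\}\lesssim\mathrm{Var}(u_P|_{B_\Delta}).$$
Call $\Delta$ \emph{good} if the sum of these volumes over all $P$ is less than $\theta$. By (\ref{multiplicity}) and bounded overlap, at most $Cc/\sqrt R$ tetrahedra are not good. Delete all edges of $\mathcal G$ incident to them.

If $\Delta$ and $\Delta'$ are adjacent and good, then at some point of $B_\Delta\cap B_{\Delta'}$ we have $a_P(\Delta)=u_P=a_P(\Delta')$ for every $P$. So the integers $a_P$ are constant on each component of good tetrahedra. They sum to $1$, so some $a_P$ is nonzero on that component. For this $P$, we have $|u_P|\geq1$ on a subset of volume at least $\theta$ in each ball of the component. By bounded overlap and (\ref{multiplicity}), the component has at most $CR$ vertices.
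\end{proof}

\begin{lemma}\label{labelling}
The tetrahedra of $E$ can be numbered $1,\dots,n$ so that
$$\sum_{\{p,q\}\text{ an edge of }\mathcal G}\log(1+|p-q|)\lesssim\Phi(v,c).$$
\end{lemma}

\begin{proof}
For $i\geq0$, let $F_i$ be the union of the edge sets deleted in Lemma \ref{separator} for $R=4^i,4^{i+1},\dots$. Then $|F_i|\lesssim c2^{-i}$. The components of $\mathcal G\setminus F_i$ have at most $C4^i$ vertices, and they form nested partitions as $i$ varies. Number the vertices so that every such component is an interval.

An edge outside $F_i$ has $|p-q|\lesssim4^i$. Since $\mathcal G$ has at most $Cv$ edges, the sum in question is at most
$$Cv+C\sum_{i\geq0}\min(v,c2^{-i})\lesssim v\log(3+c/v).\qedhere$$
\end{proof}

\subsection*{Proof of Theorem \ref{main_count}}
Here $v$ and $c$ denote the upper bounds in the statement. A \emph{code} of size $n$ consists of a face pairing of $n$ numbered tetrahedra which yields a manifold with torus boundary, a slope on each boundary torus, and a distinguished boundary torus. A hyperbolic knot $K$ has the code given by the triangulation of $E$, the slopes $\mu_0,\dots,\mu_s$, and the torus $T_0$. This code determines $K$ up to mirror image.

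Define the \emph{weight} of a code as a product. Each face of a tetrahedron $p$ which is glued to a tetrahedron $q$ contributes $(1+|p-q|)^{-2}$. Each slope contributes $(1+h)^{-4}$, where $h$ is the least length of an edge loop representing it on its torus.

We claim that the codes of size $n$ have total weight at most $C^n$. First, each of the $4n$ faces is either free or glued to some tetrahedron $q$ in one of $24$ ways. The sum of the corresponding factors is at most $1+24\sum_{a\in\Z}(1+|a|)^{-2}\leq C$.

Next, on a triangulated torus, choose two homologically independent embedded cycles in the dual graph. An edge loop of length at most $h$ has intersection number at most $h$ in absolute value with each of them. These two numbers determine its homology class. So at most $(2h+1)^2$ slopes have length at most $h$, and the factors of all slopes on one torus sum to at most $C$. There are at most $4n$ boundary tori, and the claim follows.

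Suppose $\Vol(K)\leq v$ and $\Cr(K)\leq c$. Number the tetrahedra as in Lemma \ref{labelling}. The code of $K$ has size at most $Cv$. By Lemmas \ref{thick}, \ref{logwrist} and \ref{labelling}, and the monotonicity of $\Phi$, its weight is at least $\exp(-C\Phi(v,c))$. The number of such knots is therefore at most
$$2\exp(C\Phi(v,c))\sum_{n\leq Cv}C^n.$$
Since $\Phi(v,c)\geq v\geq1$, this gives the theorem after enlarging $C$.\qed

\subsection*{Proof of Corollary \ref{main_generic}}
By Ernst and Sumners \cite{ES}, there are at least $2^c/C$ two-bridge knots of crossing number $c$, for $c\geq3$. All are hyperbolic except the $(2,\pm c)$--torus knots \cite{Men}.

Let $C$ be the constant of Theorem \ref{main_count}, and choose $\varepsilon>0$ with
$$C\varepsilon\log(3+1/\varepsilon)\leq\tfrac12\log2.$$
For large $c$, at most $2^{c/2}$ hyperbolic knots of crossing number $c$ have volume less than $\varepsilon c$. They form a proportion $O(2^{-c/2})$. For every other such knot, Theorem \ref{main_rank} gives
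$$\log\det(K)\leq\log\rk(K)\lesssim\log(3+1/\varepsilon)\cdot\Vol(K).$$
This proves the corollary.\qed

\section{Example}\label{Sec-example}

We finish by showing that the function $\Phi$ cannot be replaced by one of smaller order in either main theorem.

Let $t\geq2$ be even, and let $a_1,\dots,a_t$ be positive integers. Let $K(a_1,\dots,a_t)$ be the two-bridge knot with continued fraction $[2a_1,\dots,2a_t]$. Its standard diagram is reduced and alternating, with $t$ twist regions, so its crossing number is $2\sum a_i$. It is hyperbolic \cite{Men}, and its volume is less than $11t$, by the bound of Lackenby, Agol and D.~Thurston \cite{Lac04}. Its determinant is the numerator of the continued fraction, which is at least $\prod(2a_i)$.

Taking all $a_i$ equal to $N$, we obtain
$$\log\rk(K)\geq\log\det(K)\geq t\log(2N)\gtrsim\Phi(11t,2Nt)\geq\Phi(\Vol(K),\Cr(K)).$$
Thus Theorem \ref{main_rank} is sharp up to the constant, for all $t$ and $N$. Fixing $t$ and letting $N$ grow also shows that (\ref{conj1}) and (\ref{conj2}) must have exceptions.

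Now let each $a_i$ range over $\{1,\dots,N\}$, with $N\geq3$. By the classification of two-bridge knots, this gives at least $N^t/4$ distinct hyperbolic knots. All have volume at most $11t$ and crossing number at most $2Nt$. Since $\log(N^t/4)\gtrsim\Phi(11t,2Nt)$, Theorem \ref{main_count} is sharp as well.

\end{document}
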